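\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ce}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\si}{\sigma}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\hy}{\widehat{y}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
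\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title{Boundary calculus without the Einstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary calculus of Gover and Waldron extends weighted tractor fields
canonically off the boundary of a conformally compact manifold, except at a
sequence of resonant weights. For Einstein metrics it also gives holographic
formul\ae\ for the GJMS operators and the Q-curvature. On every conformally
compact manifold, of any signature, we construct a natural degenerate
Laplacian which generates the same $\mathfrak{sl}(2)$ and for which these
formul\ae\ hold with no Einstein hypothesis. We then determine, for every
tractor bundle, exactly the weights at which a natural extension exists. At
these weights the new calculus produces one, free of log terms. At all others
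there is none of any kind, even on Poincar\'e--Einstein manifolds. We also find
the exact exceptional weights for conformally invariant normal derivatives of
every order along a hypersurface. In even dimensions these include weights that
are not exceptional in the flat model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,c)$ be a conformal manifold of dimension $d=n+1\geq3$ with non-null
boundary $\Sigma$, and let $\si$ be a density of weight one that defines
$\Sigma$. With $\bg$ the conformal metric, $g^o=\si^{-2}\bg$ is then a
conformally compact metric on the interior. A basic question is whether a
density, or more generally a weighted tractor field, given along $\Sigma$ has a
canonical asymptotic extension into $M$.

When $g^o$ is Einstein, Graham and Zworski \cite{GZ} showed that the
obstructions to extending densities as eigenfunctions of the Laplacian include
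the GJMS operators of \cite{GJMS}. Gover and Waldron \cite{GW} treated all
conformally compact manifolds and all weighted tractor bundles $\ce^\Phi[w]$.
They found that $x=\si$ and a degenerate Laplacian $y$ generate an
$\mathfrak{sl}(2)$, and used this to solve $yf=0$ to all orders. The outcome
depends on the number
$$k:=n+2w,$$
which is $h_0-1$ in their notation. If $k$ is not a positive integer, there is a
canonical smooth solution. Otherwise the tangential operator $P_k=y^k$ is an
obstruction, and their solution involves log terms and the choice of a second
scale \cite[Proposition 5.4, Theorem 5.18]{GW}. Under the Einstein hypothesis
they obtain more: the $P_k$ of odd order vanish (but see Remark~\ref{correct}),
those of even order $k\leq n$ are the GJMS operators, and $y^n$ applied to the
logarithm of a scale gives the Q-curvature \cite[Theorems 4.5, 4.7]{GW}. Without
that hypothesis these conclusions fail. The $P_k$ become the extrinsic conformal
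Laplacians of \cite{GW2,JO}, and already $P_3$ is non-zero on a non-umbilic
boundary.

Our aim is to remove the Einstein hypothesis, and to find the exact range of
weights in which a canonical extension exists. The answer is in terms of the
following notion.

\begin{definition}\label{exc}
A number $k$ is \emph{exceptional} for the tractor bundle $\ce^\Phi$ if either
\begin{itemize}
\item $k$ is a positive even integer; or
\item $n$ and $k$ are odd integers, with $k>n$ in the case of densities, and
$k\geq n$ in the case of a non-trivial tractor bundle.
\end{itemize}
\end{definition}

The results, and the layout of the article, are as follows.
\begin{itemize}
\item Section~\ref{calc} constructs a natural second order operator $\hy$ on
every conformally compact manifold. It obeys the same commutation relations as
$y$, and equals $y$ when $g^o$ is Einstein.
\item In Section~\ref{holog} we show that $\hP_k=\hy^{\,k}$ vanishes along
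$\Sigma$ for every non-exceptional positive odd $k$. On densities it is a
multiple of the intrinsic GJMS operator for even $k\leq n$ if $n$ is even, and
for even $k<2n$ if $n$ is odd. The Q-curvature formula also holds. None of these
ranges can be enlarged.
\item The main result is Theorem~\ref{main}. If $k$ is not exceptional, then
$\hy f=0$ has a natural smooth solution operator, which needs no second scale.
If $k$ is exceptional, then there is no natural extension operator to order $k$,
whether or not it solves an equation, and even on Poincar\'e--Einstein manifolds
alone.
\item In Section~\ref{normal} we classify the weights that admit an invariant
normal derivative of order $K$. For densities along a hypersurface in a
conformal manifold, the weights that do not are
$$
w=K-\tfrac{n+k}{2},\qquad k=2,4,\ldots,\quad k\leq K,
$$
together with, when $d$ is even, the positive integers in
$[\frac{K-n}{2},K-n]$. Gover and Peterson \cite[Problem 1.2]{GP} sought families
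of such operators with as few exceptional weights as possible, and this is the
minimum. The first list is that of Juhl's flat families \cite{J,KS}. So those
families have curved analogues with the same exceptional weights precisely when
$d$ is odd or $K<d$.
\item Section~\ref{model} contains the non-existence proofs.
\end{itemize}

Several ingredients come from earlier work. The $\mathfrak{sl}(2)$ and its
solution series are from \cite{GW}. Their relation to Juhl's residue families
was established in \cite{FJO,JO}, and Lemma~\ref{resid} is a flat instance of
that relation. Our corrected metric rests on the indicial analysis of Graham and
Lee \cite{GL}. The link between evenness of the metric and the odd order
obstructions is known from Guillarmou's work \cite{Gu}. The existence half of
the hypersurface classification is essentially due to Branson and Gover
\cite{BG} and Gover and Peterson \cite{GP}, and their operators could also be
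used to normalise an extension at the non-exceptional weights. What is new is
the calculus $\hy$, with its holographic formul\ae, and the non-existence
theorems at odd $k$. The latter are boundary analogues of the theorems of Graham
\cite{Gr} and Gover and Hirachi \cite{GH} on powers of the Laplacian, with which
they share the strategy of linearising at the flat model. A different
non-existence theorem, for conformal fundamental forms in odd dimensions, is due
to Blitz \cite{Bl}.

\section{Conformal geometry and tractor calculus}

All calculations are asymptotic: functions, metrics and diffeomorphisms are
identified with their Taylor series along $\Sigma$.

\subsection{The degenerate Laplacian}
We follow the conventions of \cite{BEG,GW}. A tractor bundle $\ce^\Phi$ is a
tensor part of a tensor power of the standard tractor bundle. We take it to be
either the trivial line bundle (the case of densities) or \emph{non-trivial},
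meaning that the conformal Lie algebra acts non-trivially on the inducing
module. We write $D_A$ for the Thomas operator, $X_A$ for the canonical tractor
and $I_A=\frac1dD_A\si$ for the scale tractor. As $\Sigma$ is non-null,
$I^2\neq0$ there. After changing the overall sign of the metrics if necessary,
and dividing $\si$ by $\sqrt{I^2}$, we may and do assume that
$$I^2=1\quad\text{along }\Sigma.$$
This normalisation is canonical. We call the structure
\emph{Poincar\'e--Einstein} if $\Ric(g^o)=-ng^o$ to all orders.

On $\ce^\Phi[w]$ put $x=\si$, $h=d+2w$ and
\begin{equation}\label{y}
y=-\tfrac1{I^2}\,I^AD_A=\si^{w-1}\Big(\tfrac{1}{I^2}\Delta_{g^o}-w(n+w)\Big)\si^{-w},
\end{equation}
where $\Delta=\nabla^a\nabla_a$ is coupled to the tractor connection. Then
$[x,y]=h$. The following facts, from \cite[Sections 3--5]{GW}, use only this
relation and that $y$ lowers weight by one. If $b$ has weight $-\frac{n+k}2$,
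then $y(\si^jb)=j(k-j)\si^{j-1}b+O(\si^j)$, and so
\begin{equation}\label{lead}
y^K(\si^Kb)|_\Sigma=K!\,(k-1)(k-2)\cdots(k-K)\,b|_\Sigma .
\end{equation}
Now let $k=n+2w$. If $k\notin\mathbb Z_{>0}$, the unique smooth solution of
$yf=0$ that agrees with $f_0$ along $\Sigma$ is
\begin{equation}\label{series}
f=\sum_{j\geq0}\frac{x^jy^jf_0}{j!\,(k-1)(k-2)\cdots(k-j)}\,.
\end{equation}
If $k\in\mathbb Z_{>0}$, then $P_k=y^k$ is tangential on $\ce^\Phi[w]$. In this
case each boundary value has an extension $f$, unique modulo $O(\si^k)$, with
$yf=\si^{k-1}b$ for a smooth $b$, and
\begin{equation}\label{obs}
P_kf|_\Sigma=\big((k-1)!\big)^2\,b|_\Sigma .
\end{equation}

\subsection{Natural operators}
Fix the dimension and signature. An operator is \emph{natural} if it is assigned
to each $(M,c,\si)$ compatibly with local isomorphisms, and has the following
regularity. In a scale $g\in c$ and local coordinates, each of its Taylor
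coefficients along $\Sigma$ is a differential operator whose coefficients are
smooth functions of a finite jet of $(g,\si)$. Polynomial dependence is not
required. An operator is \emph{natural on Poincar\'e--Einstein manifolds} if it
is assigned only to those, with coefficients that are restrictions of such
smooth functions.

An \emph{extension operator to order $K$} takes each
$\phi\in\Gamma\ce^\Phi[w]|_\Sigma$ to a section $\cO\phi$ of $\ce^\Phi[w]$,
defined modulo $O(\si^{K+1})$, which restricts to $\phi$. A \emph{normal
operator of order $K$} is a differential operator
$$
B:\Gamma\ce^\Phi[w]\to\Gamma\ce^\Phi[w-K]|_\Sigma
\qquad\text{with}\qquad B(\si^Kb)=b|_\Sigma .
$$

\subsection{Asymptotically hyperbolic metrics}\label{AH}
Let $g$ be asymptotically hyperbolic, as $g^o$ is. Take coordinates $(r,z^i)$
with $r$ a defining function and $\partial_r$ orthogonal to $\Sigma$ along
$\Sigma$. Put $e^0=dr/r$ and $e^i=dz^i/r$, with dual frame $e_0,e_i$. A tensor
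is $O(r^j)$ if its components in this frame are. If
$T=r^j(a\,e^0e^0+2b_i\,e^0e^i+t_{il}\,e^ie^l)+O(r^{j+1})$, then
\begin{equation}\label{div}
\dv T=r^j\big(((j-n)a+\tr t)\,e^0+(j-n-1)b_i\,e^i\big)+O(r^{j+1}).
\end{equation}
We call $b$ the \emph{mixed part} of the leading coefficient.

Write $E(g)=\Ric(g)+ng$, which is $O(r)$. On perturbations $q$ with
$\dv q=\frac12d\tr q$, the linearisation of $E$ is $\frac12(\Delta_L+2n)$, where
$\Delta_L$ is the Lichnerowicz Laplacian. By \cite[Section 2]{GL}, the operator
$\Delta_L+2n$ acts on leading coefficients of order $j$ with zero mixed part as
follows. On the tangential trace-free part it is multiplication by $\mu_j$, and
on the span of $e^0e^0$ and $g$ it is multiplication by $\nu_j$, where
\begin{equation}\label{eig}
\mu_j=j(n-j),\qquad \nu_j=j(n-j)+2n .
\end{equation}
Note that $\nu_j\neq0$ for every integer $j\geq1$.

A metric $\gamma_0$ in the conformal infinity determines \emph{normal
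coordinates}, in which $g=r^{-2}(dr^2+\gamma_r)$. We use the following standard
facts \cite[Chapters 3 and 4]{FG}.
\begin{itemize}
\item[(A)] If $E=O(r^n)$, then modulo $r^n$ the family $\gamma_r$ is even in $r$
and determined by $\gamma_0$. If also $\tr E=O(r^{n+1})$, then the trace of the
coefficient of $r^n$ is determined too.
\item[(B)] If $n$ is even and $E=0$, then $\gamma_r$ is even.
\item[(C)] Let $n$ be odd. For each trace-free, divergence-free tensor $t$ on
$(\Sigma,\gamma_0)$ there is a unique formal solution of $E=0$ in which $r^n$
has coefficient $t$. Its coefficients are polynomial in the jets of $t$. For
$t=0$ it is even, and every even $\gamma_r$ with $E=O(r^{2n})$ agrees with it
modulo $r^{2n}$.
\end{itemize}

\section{A boundary calculus for a corrected Laplacian}\label{calc}

We shall replace the metric and the connection in \eqref{y} by corrected ones.
The corrections must involve no choice of boundary scale or of collar.

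\subsection{The canonical reflection}
A \emph{reflection} is a formal involution $\varphi$ which fixes $\Sigma$
pointwise and whose differential along $\Sigma$ is the orthogonal reflection.
Averaging gives coordinates in which $\varphi(r,z)=(-r,z)$. Then $e^0$ is even
and the $e^i$ are odd. So the leading coefficient of an odd $1$-form or vector
field of order $j$ is normal if $j$ is odd, and tangential if $j$ is even. Put
$g_\ev=\frac12(g+\varphi^*g)$ and $g_\od=g-g_\ev$. Note that $g_\od=O(r)$.

\begin{lemma}\label{refl}
Let $n$ be even and $g$ asymptotically hyperbolic. There is a unique reflection
for which $\dv_{g_\ev}g_\od=0$, and it is natural. If $\gamma_r$ is even modulo
$r^l$ in some normal coordinates, then $g_\ev=g+O(r^l)$.
\end{lemma}

\begin{proof}
Fix a reflection $\varphi$, and let $G(\varphi)=\dv_{g_\ev}g_\od$. This is an
odd $1$-form and is $O(r)$. A formal diffeomorphism that is the identity to
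first order along $\Sigma$ is $\exp V$ for a unique vector field $V=O(r)$. Hence
the reflections are exactly the maps $\varphi\circ\exp V$ with $V=O(r)$ odd. If
$V=O(r^j)$, then
$$
G(\varphi\circ\exp V)=G(\varphi)-\tfrac12\dv\cL_Vg+O(r^{j+1}).
$$
By \eqref{div}, to leading order
$$
\dv\cL_Vg=
\begin{cases}
2(j^2-nj-n)\,r^ja\,e^0 & \text{for } V=r^ja\,e_0,\\
(j+1)(j-n-1)\,r^ja_i\,e^i & \text{for } V=r^ja^ie_i .
\end{cases}
$$
The first factor is negative for $1\leq j\leq n$ and positive for $j>n$. The
second is needed only for even $j$, and is then non-zero because $n$ is even.
So at each order there is exactly one leading coefficient of $V$ that removes
the leading coefficient of $G$. Induction on $j$ gives existence and uniqueness,
and shows that each Taylor coefficient of $\varphi$ depends smoothly on a finite
jet of $g$. For the last statement, start the induction from $r\mapsto-r$ in the
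given normal coordinates. All the corrections are then $O(r^l)$.
\end{proof}

\subsection{The corrected metric}

\begin{proposition}\label{metric}
There is a natural metric $\hg=g^o+O(r)$, equal to $g^o$ if $E(g^o)=0$, such
that $E(\hg)=O(r^n)$ and $\tr E(\hg)=O(r^{n+1})$. Moreover:
\begin{itemize}
\item if $n$ is even, then $\hg$ is invariant under a natural reflection;
\item if $n$ is odd, then for some (auxiliary) reflection we have
$\hg_\od=O(r^n)$ and $E(\hg_\ev)=O(r^{2n})$.
\end{itemize}
\end{proposition}

\begin{proof}
For a constant $\lambda\neq0$ consider the natural map
$$S_\lambda(g)=g-\tfrac2\lambda E(g).$$
Suppose that $E(g)=O(r^j)$ with $j\geq1$. The Bianchi identity
$\dv E=\frac12d\tr E$ has two consequences. First, by \eqref{div}, the leading
coefficient of $E$ has zero mixed part if $j\neq n+1$. Second, \eqref{eig}
applies to the perturbation $-\frac2\lambda E$. So, if the mixed part is zero,
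$S_\lambda$ multiplies the two remaining parts of the leading coefficient by
$1-\mu_j/\lambda$ and $1-\nu_j/\lambda$. In that case, for $j\neq n$, the
composition $S_{\mu_j}S_{\nu_j}$ achieves $E=O(r^{j+1})$.

Starting from $g^o$, apply this for $j=1,\ldots,n-1$, and then apply
$S_{\nu_n}$. The resulting metric $g$ has $E=O(r^n)$ with tangential trace-free
leading coefficient. Thus $\tr E=O(r^{n+1})$, and further maps $S_\lambda$
preserve both conditions.

Let $n$ be even. By (A), $\gamma_r$ is even modulo $r^{n+1}$. Take $\hg=g_\ev$
for the reflection of Lemma~\ref{refl}, so that $\hg=g+O(r^{n+1})$. If $g^o$ is
Einstein, then $g=g^o$, and $\hg=g$ by (B).

Let $n$ be odd. Define $\hg$ by applying to $g$ the maps $S_{\mu_j}S_{\nu_j}$
for $j=n+1,n+3,\ldots,2n-2$ in turn. To analyse it, fix the reflection
$r\mapsto-r$ of some normal coordinates for $g$. By (A) we have $g_\od=O(r^n)$,
and this persists because each step adds a term that is $O(r^n)$. Hence at each
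step the even part of $E(g)$ is $E(g_\ev)+O(r^{2n})$. So modulo $O(r^{2n})$ the
even part of the metric is changed by the same maps $S_\lambda$. Suppose that
$E(g_\ev)=O(r^j)$ with $n\leq j<2n$. If $j$ is odd, the leading coefficient of
this even tensor is purely mixed, and it vanishes since $j\neq n+1$. If $j$ is
even, the mixed part is zero by parity, and $S_{\mu_j}S_{\nu_j}$ removes the
rest. Therefore $E(\hg_\ev)=O(r^{2n})$.
\end{proof}

\subsection{The corrected connection}
On the trivial line bundle we keep the trivial connection. In general we have
the following.

\begin{proposition}\label{conn}
There is a natural connection $\hn$ on $\ce^\Phi$, smooth up to $\Sigma$ and
equal to the tractor connection if $E(g^o)=0$, with these properties.
\begin{itemize}
\item If $n$ is even, then $\hn$ is invariant under an involution of $\ce^\Phi$
which covers the reflection of $\hg$ and is the identity over $\Sigma$.
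\item If $n$ is odd, then in normal coordinates for $\hg$ and a frame parallel
along $\partial_r$, the connection form $A_i(r)\,dz^i$ is even modulo $r^{n-2}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $n$ be even. Involutions $\psi$ of the stated type exist locally. Given one,
the others are the $\psi\circ\exp s$ with $s$ an odd endomorphism field. Since
$\psi$ is the identity over $\Sigma$, a non-zero odd endomorphism field vanishes
to odd order. Consider the condition $\dv(\nabla-\psi^*\nabla)=0$, where the
divergence uses $\hg$ and the connection $\frac12(\nabla+\psi^*\nabla)$. The
left-hand side is odd. If $s=O(r^j)$, then replacing $\psi$ by $\psi\circ\exp s$
changes it by $-j(j-n)s+O(r^{j+1})$. As $j$ is odd, $j(j-n)\neq0$. So, as in
Lemma~\ref{refl}, there is a unique solution $\psi$. Put
$\hn=\frac12(\nabla+\psi^*\nabla)$.

If $g^o$ is Einstein, the reflection is conformal and so acts on tractors. This
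action preserves $\nabla$, and over $\Sigma$ it is the orthogonal reflection in
$I$. Composing it with the reflection in the parallel tractor $I$ gives a $\psi$
that preserves $\nabla$. By uniqueness $\hn=\nabla$.

Let $n$ be odd. In this part orders refer to coordinate components. For a
connection with curvature $\Omega$ put $Y_b=\nabla^a\Omega_{ab}$, computed with
$\hg$. Then $Y=O(r)$, and in the stated coordinates and frame
\begin{equation}\label{YM}
Y_i=r^2A_i''+(3-n)\,rA_i'+r^2R_i .
\end{equation}
Here $R_i$ is the sum of a term bilinear in $\gamma_r'$ and $A'$, and the
tangential Yang--Mills operator of $A(r)$. Suppose that $Y=O(r^j)$ with
$1\leq j\leq n-3$. The coefficient of $r^{j+1}$ in the identity $\nabla^bY_b=0$
shows that $Y_r=O(r^{j+1})$, since $j\neq n-1$. So by \eqref{YM}, adding
$Y/(j(n-2-j))$ to the connection achieves $Y=O(r^{j+1})$. Let $\hn$ be the
result of these steps for $j=1,\ldots,n-3$. Then $Y=O(r^{n-2})$.

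Suppose that the lowest odd power in $A$ were $r^jA^{(j)}$ with $j<n-2$. As
$\gamma_r$ is even modulo $r^n$, the coefficient of $r^j$ in \eqref{YM} would be
$j(j+2-n)A_i^{(j)}\neq0$, a contradiction. Finally, in an Einstein scale the
tractor curvature is given by the Weyl tensor, which is trace-free and
divergence-free. Then $Y=0$ and $\hn=\nabla$.
\end{proof}

\subsection{The $\mathfrak{sl}(2)$}
With $\widehat\Delta=\hg^{ab}\hn_a\hn_b$ acting on $\ce^\Phi$, define on
$\ce^\Phi[w]$
\begin{equation}\label{yhat}
\hy=\si^{w-1}\big(\widehat\Delta-w(n+w)\big)\si^{-w}.
\end{equation}

\begin{proposition}\label{sl2}
The operator $\hy:\Gamma\ce^\Phi[w]\to\Gamma\ce^\Phi[w-1]$ is natural and smooth
up to $\Sigma$. It satisfies $[h,\hy]=-2\hy$ and $[x,\hy]=h$. On
Poincar\'e--Einstein manifolds $\hy=y$.
\end{proposition}

\begin{proof}
Take normal coordinates for $\hg$, a frame parallel along $\partial_r$, and the
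scale in which $\si=r$. With $k=n+2w$ and $v=\tr(\gamma_r^{-1}\gamma_r')$ we
have
\begin{equation}\label{L}
x\hy=r\partial_r(r\partial_r-k)+\tfrac12rv\,(r\partial_r-w)+r^2\Delta_{\gamma_r,A(r)} .
\end{equation}
So $\hy$ is smooth up to $\Sigma$. By \eqref{yhat}, the commutator $[x,\hy]$ is
$(w+1)(n+w+1)-w(n+w)=h$. The rest follows from \eqref{y} and
Propositions~\ref{metric} and~\ref{conn}.
\end{proof}

In particular \eqref{lead}--\eqref{obs} hold with $\hy$ in place of $y$, and
$\hP_k:=\hy^{\,k}$ in place of $P_k$.

\section{Tangential operators and holographic formul\ae}\label{holog}

Let $\cP_k$ be the GJMS operator of the conformal structure on $\Sigma$, with
leading term $\Delta^{k/2}$. For $n$ even, normalise the Q-curvature by
$e^{n\omega}Q^{e^{2\omega}\gamma}=Q^\gamma-\cP_n\omega$. For a true scale $\tau$
on $M$ put
$$\hy\log\tau=\si^{-1}\big(\widehat\Delta\log(\tau/\si)-n\big).$$
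This is a smooth density of weight $-1$.

\begin{theorem}\label{holo}
On every conformally compact manifold the following hold along $\Sigma$.
\begin{enumerate}
\item If $k$ is positive, odd and not exceptional for $\ce^\Phi$, then $\hP_k=0$
on $\ce^\Phi[\frac{k-n}2]$.
\item Let $k>0$ be even, with $k\leq n$ if $n$ is even and $k<2n$ if $n$ is odd.
Then on densities $\hP_k=((k-1)!!)^2\,\cP_k$.
\item If $n$ is even, then $\hy^{\,n}\log\tau=((n-1)!!)^2\,Q$, where $Q$ is the
Q-curvature of the metric on $\Sigma$ determined by $\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
In any of the coordinates used above, and the scale in which $\si=r$, we can
write
$$x\hy=r\partial_r(r\partial_r-k)+\sum_{i\geq1}r^iL_i(r\partial_r),$$
where the $L_i$ are polynomial in $r\partial_r$ and $w$, with tangential
operators as coefficients. For $f=\sum r^jf_j$ the equation $\hy f=0$ reads
\begin{equation}\label{rec}
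j(k-j)f_j=\sum_{i=1}^jL_i(j-i)f_{j-i}.
\end{equation}
By \eqref{obs}, $\hP_kf_0$ is $((k-1)!)^2$ times the right-hand side at $j=k$.

(1) If $n$ is even, choose coordinates and a frame adapted to the reflection and
its lift. Then $L_i=0$ for all odd $i$. If $n$ is odd, then \eqref{L}, (A) and
Proposition~\ref{conn} give $L_i=0$ for odd $i<n$. In either case induction
gives $f_j=0$ for odd $j<k$, and the right-hand side at $j=k$ reduces to
$L_k(0)f_0$. This is zero, except possibly for densities with $k=n$ odd. There
$w=0$, and \eqref{L} shows that $L_n(0)=0$.

(2) By \cite[Propositions 4.2, 4.3]{GZ}, the right-hand side of \eqref{rec} at
$j=k$ for the even formal Poincar\'e metric is a universal non-zero multiple of
$\cP_kf_0$. This holds for $k\leq n$ if $n$ is even, and for all even $k$ if $n$
is odd. In the flat case \eqref{rec} shows that the multiple is
$((k-2)!!)^{-2}$, which gives the stated constant.

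For $n$ even, (A) shows that \eqref{L} agrees modulo $r^{n+1}$ with the operator
of that metric, and we are done. For $n$ odd, use normal coordinates for
$\hg_\ev$, in which the auxiliary reflection is $r\mapsto-r$. Since
$\hg_\od=O(r^n)$, the $L_i$ with $i<n$ odd vanish, and the $L_i$ with $i<2n$
even are those of $\hg_\ev$. So $f_j=0$ for odd $j<n$, and for even $j<2n$
equation \eqref{rec} is the same as for $\hg_\ev$. By (C), the metric $\hg_\ev$
is the even Poincar\'e metric modulo $O(r^{2n})$.

(3) We have $\hy\log(e^\omega\tau)=\hy\log\tau+\hy\omega$, and $\hP_n$ is
tangential. So $\hy^{\,n}\log\tau|_\Sigma$ depends only on $\tau|_\Sigma$. As in
\eqref{obs}, we may extend $\tau|_\Sigma$ so that $\hy\log\tau=\si^{n-1}b$, and
then $\hy^{\,n}\log\tau=((n-1)!)^2b$ along $\Sigma$. Here $b|_\Sigma$ is the
obstruction to solving $\widehat\Delta U=n$ with $U+\log r$ smooth and zero on
$\Sigma$. By (A) and \cite[Theorem 3.1]{FGQ}, it is a universal multiple of $Q$.
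Replacing $\tau$ by $e^{-\omega}\tau$ and using (2) fixes the constant.
\end{proof}

\begin{remark}
For $n$ even, (2) covers all the GJMS operators that exist \cite{GH}. For $n$
odd, the bound $k<2n$ is sharp for any calculus that agrees with $y$ on Einstein
manifolds. Indeed, in (C) take $\gamma_0$ flat and $t$ constant, with
$\tr(t^2)\neq0$. The $rr$-component of the Einstein equation is
$v'-v/r+\frac12\tr\big((\gamma_r^{-1}\gamma_r')^2\big)=0$. So the leading term
of $v$ is a non-zero multiple of $r^{2n-1}$. By \eqref{L} we get
$P_{2n}1\neq0$, whereas $\cP_{2n}1=0$. The sharpness of (1) is
Corollary~\ref{sharp}.
\end{remark}

\section{The extension problem and its exceptional weights}

\subsection{The formal solution operator}

\begin{problem}
Given $\ce^\Phi[w]$, find a natural operator that extends sections of
$\ce^\Phi[w]|_\Sigma$ smoothly off $\Sigma$, to the highest possible order.
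\end{problem}

\begin{theorem}\label{main}
Let $\ce^\Phi$ be any tractor bundle, $w\in\mathbb C$ and $k=n+2w$.
\begin{enumerate}
\item Suppose that $k$ is not exceptional. Then the series
$$
\cO f_0=\sum_{j\geq0}\frac{x^j\,\hy^{\,j}f_0}{j!\,(k-1)(k-2)\cdots(k-j)}\,,
$$
taken order by order as a rational function of the weight, is regular at $w$. On
every conformally compact manifold it defines a natural extension operator to
all orders, and $\hy\,\cO f_0=0$.
\item Suppose that $k$ is exceptional. Then \eqref{series} gives a natural
extension operator to order $k-1$, but there is none to order $k$. There is not
even one that is natural on Poincar\'e--Einstein manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
For $k\notin\mathbb Z_{>0}$ this is \eqref{series}. Let $k_0$ be positive, odd
and not exceptional. Fix a scale, and let $w$ vary so that $k$ is near $k_0$.
The Taylor coefficients of $\cO f_0$ are determined by \eqref{rec}. Those with
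$j<k_0$ are regular at $k=k_0$. For $j=k_0$ the right-hand side of \eqref{rec}
is regular, and it vanishes at $k=k_0$ by Theorem~\ref{holo}(1). This cancels
the simple zero of $j(k-j)$, so $f_{k_0}$ is regular. So then are all the later
coefficients. The equation, the boundary condition and independence of the scale
all pass to the limit.
\end{proof}

The first claim of (2) holds because the terms of \eqref{series} with $j<k$ are
regular. We prove the non-existence claim in Section~\ref{model}, using the
following reformulation.

\begin{lemma}\label{equiv}
Let $k$ be a positive integer and $w=\frac{k-n}2$. A natural extension operator
to order $k$ exists on $\ce^\Phi[w]$ if and only if a natural normal operator
$B$ of order $k$ does. In that case $B$ can be chosen so that
\begin{equation}\label{Bstd}
B(\si f)=\big((k-1)!\big)^{-2}\,y^{k-1}f|_\Sigma .
\end{equation}
The same holds for operators natural on Poincar\'e--Einstein manifolds.
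\end{lemma}

\begin{proof}
Given $B$, take the extension modulo $O(\si^k)$ provided by $y$, and fix its
next coefficient by requiring $Bf=0$. Given $\cO$, put
$$
Bf=\big((k-1)!\big)^{-2}\,y^{k-1}\Big(\si^{-1}\big(f-\cO(f|_\Sigma)\big)\Big)\Big|_\Sigma .
$$
By \eqref{lead} this is well defined and is a normal operator.
\end{proof}

\begin{corollary}\label{sharp}
Let $k$ be odd and exceptional for $\ce^\Phi$. Let $\tilde y$ be any natural
family of operators $\Gamma\ce^\Phi[w]\to\Gamma\ce^\Phi[w-1]$ that is polynomial
in $w$ and satisfies $[x,\tilde y]=h$. Then the tangential operator
$\tilde y^{\,k}$ on $\ce^\Phi[\frac{k-n}2]$ is non-zero along $\Sigma$ for some
Poincar\'e--Einstein structure.
\end{corollary}

\begin{proof}
Otherwise, on these structures, $\tilde y^{\,k}|_\Sigma$ would be divisible by
$w-\frac{k-n}2$. Its leading coefficient \eqref{lead} has a simple zero at that
weight. So the quotient would be a non-zero multiple of a normal operator of
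order $k$, contrary to Theorem~\ref{main}(2) and Lemma~\ref{equiv}.
\end{proof}

\begin{remark}\label{correct}
The corollary applies to $y$ itself. The vanishing of $P_k$ on Einstein
manifolds is stated for all odd $k$ in \cite[Proposition 4.4, Theorem 4.5]{GW}.
When $n$ is odd it must be restricted to the non-exceptional $k$. For example,
take $\gamma_0$ flat and $t\neq0$ constant in (C). Then \eqref{L} shows that
$P_{n+2}$ on densities is a non-zero multiple of $t^{il}\partial_i\partial_l$.
\end{remark}

\subsection{Normal operators}\label{normal}
We say that a normal operator is \emph{natural to the hypersurface} if it is
natural and depends on $\si$ only through $\Sigma$ and its co-orientation.

\begin{theorem}\label{hyper}
Let $K\geq1$ and $w\in\mathbb C$, and put $k=2K-n-2w$.
\begin{enumerate}
\item There is a natural normal operator of order $K$ on $\ce^\Phi[w]$ if and
only if $k$ is not an exceptional integer with $k\leq K$.
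\item There is one natural to the hypersurface under the same condition, with
one further exception: there is none on densities when $n$ is odd and $k=n<K$.
\end{enumerate}
The operators in (2) can be taken to be multiples of the members of a single
family, which is polynomial in $w$ and has total order at most $K$.
\end{theorem}

\begin{proof}
(1) If $k\notin\{1,\ldots,K\}$, use a multiple of $y^K|_\Sigma$, by
\eqref{lead}. Suppose that $k\in\{1,\ldots,K\}$. If $B$ is normal of order $k$
on weight $\frac{k-n}2$, then a multiple of $B\circ y^{K-k}$ is normal of order
$K$ on weight $w$. Conversely, if $B$ is normal of order $K$ on weight $w$, then
$B\circ\si^{K-k}$ is normal of order $k$. Now apply Theorem~\ref{main} and
Lemma~\ref{equiv}.

(2) Non-existence follows from (1), apart from the further exception, which is
treated in Section~\ref{last}. For existence we use three families that are
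natural to the hypersurface and polynomial in $w$. The first two are of the
kinds constructed in \cite{GP} and \cite{BG}. Both are universal expressions in
the coupled connection and curvature that lower weight by $K$. So they have
order at most $K$, and their terms of order $K$ are those of the flat model.

The first is $N^{A_1}\cdots N^{A_K}D_{A_1}\cdots D_{A_K}|_\Sigma$, where $N^A$
is the normal tractor. In the flat model $N=I|_\Sigma$ and $I$ is parallel. So
up to sign the leading coefficient is that of \eqref{lead}. It has simple zeros
at $k=1,\ldots,K$ and no others.

For the second write $K=2l+e$ with $e\in\{0,1\}$, and take
$$\bar D^{A_1}\cdots\bar D^{A_l}\,\delta^e\,D_{A_l}\cdots D_{A_1}.$$
Here $\delta$ is the conformal Robin operator and $\delta^0$ is restriction. The
operator $\bar D$ is the Thomas operator of $\Sigma$, coupled to the tractor
connection of $M$ and with its own index placed in $N^\perp$. For $j\geq2$ we
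have $D_A(\si^jb)=-j(j-1)\si^{j-2}X_Ab+O(\si^{j-1})$. For $b$ of weight $w'$ we
have $\bar D^A(X_Ab)=(n+w')(n+2w'+2)\,b$. Hence the leading coefficient is
$$
(-1)^lK!\prod_{i=0}^{l-1}\Big(\frac{n-k}2+i\Big)(2i+2-k).
$$
This is non-zero for odd $k$, unless $n$ is odd and $k\geq n$.

Only the case of densities with $n$ odd and $k=n=K$, so $w=0$, remains. It was
first treated in \cite{GP}; here is another argument. The hypersurface
determines a defining density with $I^2=1+O(\si^d)$, uniquely modulo
$O(\si^{d+1})$ \cite{ACF,GW2}. This ambiguity changes $g^o$, and hence $\hg$, by
$O(r^d)$. Now $x^n\hy^{\,n}$ is a polynomial in $x\hy$, and $x\hy$ is a
polynomial in $r\partial_r$ and the $r\partial_i$ with smooth coefficients.
Since $d>n$, it follows that $\hy^{\,n}|_\Sigma$ is natural to the hypersurface
and has order at most $n$. By Theorem~\ref{holo}(1) it is divisible by $w$. By
\eqref{lead} the quotient has non-zero leading coefficient at $w=0$. This
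quotient is the third family.

At each permitted weight one of the three leading coefficients is non-zero. So
their greatest common divisor vanishes only at the excluded weights. B\'ezout's
identity in $\mathbb C[w]$ then gives the single family.
\end{proof}

For densities, solving for $w$ gives the list in the Introduction. The first
case that the flat model does not predict is $d=K=4$ and $w=1$.

\section{The hyperbolic model and the non-existence proofs}\label{model}

\subsection{The model}
Let $g_+=r^{-2}(dr^2+\eta_{il}dz^idz^l)$, with $\eta$ constant and of any
signature. Its Lie algebra $\fg$ of Killing fields is a real form of
$\mathfrak{so}(d+1)$. It is spanned by the translations $\partial_i$, the
rotations, the dilation $\epsilon=r\partial_r+z^i\partial_i$, and the fields
$$\zeta_b=2(b\cdot z)\,\epsilon-(r^2+|z|^2)\,b^i\partial_i .$$
The bundle $\ce^\Phi$ is trivialised by the space $W$ of its parallel sections,
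on which $\fg$ acts by a representation $\rho$. We write sections of
$\ce^\Phi[w]$ in the scale $g_+$, so as $W$-valued functions $f$ with $r^wf$
smooth.

The functions $1/r$, $z^i/r$ and $(r^2+|z|^2)/r$ embed the model as a
hyperboloid. Let $\cH_m$ be the space of restrictions of harmonic homogeneous
polynomials of degree $m$. For $u\in\cH_m$ the function $r^mu$ is polynomial and
$\Delta u=m(m+n)u$. We write $\bar u=(r^mu)|_\Sigma$ for its boundary value,
which is a density of weight $m$.

Let $u_\alpha$ and $u^\alpha$ be dual bases for the invariant symmetric form on
$\cH_m$. By invariance $\sum u_\alpha u^\alpha$ is constant. It is non-zero,
since for the compact real form it is a sum of squares. Also by invariance,
\begin{equation}\label{lambda}
\textstyle\sum du_\alpha\otimes du^\alpha=\lambda\,g_+
\end{equation}
for a constant $\lambda$. Applying $\Delta$ to $\sum u_\alpha u^\alpha$ shows
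that $\lambda\neq0$ for $m\geq1$.

For a Laurent series $F$ in $r$ with compact support in $z$, let $\Res F$ be the
coefficient of $r^n$ in $\int F\,dz$. The volume form is $r^{-n-1}dr\,dz$, so
$\Res$ annihilates divergences. Thus we may integrate by parts under $\Res$.

\begin{lemma}\label{resid}
Let $k=n+2m$ with $m\in\mathbb Z_{\geq0}$, and let $B$ satisfy \eqref{Bstd} on
the model. Let $f\in\Gamma\ce^\Phi[m]$ vanish along $\Sigma$ and have compact
support in $z$. Then for $v\in\cH_m\otimes W^*$,
$$\int_\Sigma\langle Bf,\bar v\rangle\,dz=\Res\langle f,v\rangle .$$
\end{lemma}

\begin{proof}
Put $\lambda_j=(m-j)(m-j+n)$, so that $\lambda_0-\lambda_j=j(k-j)$. By \eqref{y}
and \eqref{Bstd},
$$
\prod_{j=1}^{k-1}(\Delta-\lambda_j)f=\big((k-1)!\big)^2\,r^{n+m}\big(Bf+O(r)\big).
$$
Pair with $v$, take $\Res$, and integrate by parts using $\Delta v=\lambda_0v$.
\end{proof}

\subsection{Theorem~\ref{main}(2) for even $k$}
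Here the model alone gives the obstruction. By Lemma~\ref{equiv} it suffices to
exclude a $\fg$-equivariant normal operator $B$ of order $k$. Let $s_\beta$ and
$s^\beta$ be dual bases of $W$ and $W^*$. Then
$f\mapsto(\dim W)^{-1}\sum\langle B(fs_\beta),s^\beta\rangle$ is such an
operator on densities, so we may assume that $B$ acts on densities.

The Casimir element of $\fg$ acts on $\ce[w]$ as $xy+w(n+w)$. On the target,
which has weight $-n-w$, it acts as $w(n+w)$. Thus $B\circ xy=0$. Applying this
to the section $f$ of \eqref{obs} gives $P_k=0$. But on the model $P_k$ is a
non-zero multiple of $\Delta^{k/2}$. \qed

\subsection{Theorem~\ref{main}(2) for odd $k$}
Now $n\geq3$ is odd and $k=n+2m$. Either $m\geq1$, or $m=0$ and $\ce^\Phi$ is
non-trivial. Suppose that $B$ is a normal operator of order $k$ which is natural
on Poincar\'e--Einstein manifolds and satisfies \eqref{Bstd}. Write $B_0$ for
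this operator on the model.

\medskip\noindent\emph{Step 1: linearisation.}
Consider metrics $g^o=g_++O(r^n)$. In the scale $g^o$ a standard tractor
consists of a vector and two functions. We identify the tractor bundles of $g^o$
and $g_+$ by the isometry $(g_+^{-1}g^o)^{1/2}$ of their tangent bundles. This
commutes with the isometries of $g_+$. The change of scale from $g^o$ to
$r^2g^o$ is given by $\operatorname{diag}(r,1,r^{-1})$ times a matrix that is
smooth in the frame components of $g^o$. So in the scale $r^2g^o$ the
identification is $1+O(r^{n-2})$. In particular it is smooth, and is the
identity along $\Sigma$.

Thus $B$ acts between fixed spaces. Its derivative at $g_+$ in a direction
$q=O(r^n)$ is a bilinear differential operator $B'(q,f)$. Call $q$
\emph{admissible} if it is tangent to a curve of Poincar\'e--Einstein metrics of
the above form. For admissible $q$ and $\xi\in\fg$, naturality gives
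\begin{equation}\label{equi}
\cL_\xi B'(q,f)=B'(\cL_\xi q,f)+B'(q,\cL_\xi f).
\end{equation}

We need two kinds of admissible tensor. The first is
$q_t=r^{n-2}t_{il}\,dz^idz^l$, where $t$ is trace-free, divergence-free and
polynomial in $z$ of degree at most one. It is tangent to the curve that (C)
gives for the multiples of $t$, because the higher terms of the linearised
solution are multiples of the $\Delta^jt$ with $j\geq1$, which vanish. (These
data are analytic, so the Einstein metrics also exist as convergent series;
see \cite{FG,Ki}.)

The second is $\cL_Vg_+$ for $V=r^{n+2}V^i(z)\partial_i$. The flow of $V$ acts
trivially on tractors along $\Sigma$, so naturality gives
\begin{equation}\label{gauge}
B'(\cL_Vg_+,f)=-B_0(\cL_Vf).
\end{equation}
Here $\cL_Vf$ is the Lie derivative taken through our identification, and it
vanishes along $\Sigma$. On the vector slot the identification cancels the
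symmetric part of $\nabla V$. So at an interior point $p$ this derivative agrees
with that along the Killing field $A_V(p)$ whose value and derivative at $p$ are
$V_a$ and $\nabla_{[a}V_{b]}$. That is,
$$\cL_Vf=V(f)+\rho(A_V)f .$$

\medskip\noindent\emph{Step 2: contraction.}
For $\xi\in\fg$ define a density of weight $-n$ on $\Sigma$ by
$$
M_\xi(q)=
\begin{cases}
\sum\big\langle B'(q,u_\alpha s_\beta),\ \overline{\xi u^\alpha}\,s^\beta\big\rangle, & m\geq1,\\[1mm]
\sum\big\langle B'(q,s_\beta),\ \rho^*(\xi)s^\beta\big\rangle, & m=0 .
\end{cases}
$$
By \eqref{equi}, for admissible $q$ and $\zeta\in\fg$,
\begin{equation}\label{Mequi}
\cL_\zeta M_\xi(q)=M_{[\zeta,\xi]}(q)+M_\xi(\cL_\zeta q).
\end{equation}
We claim that there is a constant $\kappa\neq0$ such that, for compactly
supported $V^i$,
\begin{equation}\label{charge}
\int_\Sigma M_\xi(\cL_Vg_+)\,dz=\kappa\,\Res g_+(V,\xi).
\end{equation}
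To see this, apply \eqref{gauge} and Lemma~\ref{resid}. If $m\geq1$, the term in
$\rho(A_V)$ drops out because $\rho$ is trace-free. Then \eqref{lambda} gives
$\kappa=-\lambda\dim W$.

If $m=0$, the integral is $\Res\tr\big(\rho(A_V)\rho(\xi)\big)$. Since $d$ is
even, $\fg$ is absolutely simple, and $\rho$ is non-trivial. So the trace form
of $\rho$ is a non-zero multiple of the invariant form
$\xi'^a\xi_a-\frac12\nabla^a\xi'^b\nabla_a\xi_b$. (This expression is constant
because $\nabla_c\nabla_a\xi_b=g_{ca}\xi_b-g_{cb}\xi_a$ on the model.) Using
$\Delta\xi=n\xi$ we find
$$
\Res\big(V^a\xi_a-\tfrac12\nabla^aV^b\,\nabla_a\xi_b\big)=\big(1+\tfrac n2\big)\Res g_+(V,\xi),
$$
which proves the claim.

Take $\xi=\partial_i$. By \eqref{Mequi}, the map
$(V^l)\mapsto M_{\partial_i}(\cL_Vg_+)$ is a differential operator with constant
coefficients. Its term of order zero can be read off from \eqref{charge}. With
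indices lowered by $\eta$ we get
\begin{equation}\label{const}
M_{\partial_i}(\cL_Vg_+)=\kappa\,V_i\qquad\text{when the }V^l\text{ are constant.}
\end{equation}

\medskip\noindent\emph{Step 3: a special conformal transformation.}
Let $t$ be constant and trace-free. Direct calculation gives
\begin{equation}\label{special}
\cL_{\zeta_b}q_t=q_{t'}+\cL_Vg_+,\qquad V_i=-\tfrac2{n+2}\,t_{il}b^l,
\end{equation}
where
$$
t'_{il}=2n(b\cdot z)\,t_{il}+4b_{(i}t_{l)j}z^j-4z_{(i}t_{l)j}b^j .
$$
The tensor $t'$ is linear in $z$, trace-free and divergence-free. We evaluate
\eqref{Mequi} at $z=0$, with $\zeta=\zeta_b$, $\xi=\partial_i$ and $q=q_t$.
\begin{itemize}
\item The left-hand side is zero, because $\zeta_b|_\Sigma$ vanishes to second
order at the origin.
\item The field $[\zeta_b,\partial_i]$ is a rotation plus a dilation. On such
fields $M_\xi(q_t)(0)$ is an $\mathfrak{so}(n)$-invariant pairing of
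$\Lambda^2\oplus\mathbb R$ with the trace-free symmetric tensors $S^2_0$. So it
is zero.
\item The term $M_{\partial_i}(q_{t'})(0)$ is an $\mathfrak{so}(n)$-equivariant
map from linear, trace-free, divergence-free tensors to vectors. The vector
representation occurs just once in $\mathbb R^n\otimes S^2_0$, as the
divergence. So this term is zero too.
\end{itemize}
By \eqref{special} and \eqref{const}, what remains is $\kappa\,t_{il}b^l=0$ for
all $t$ and $b$. This is false, and the proof of Theorem~\ref{main} is complete.
\qed

\subsection{The further exception in Theorem~\ref{hyper}}\label{last}
Let $w\geq1$ be an integer and $K=n+w$. Suppose that $B$ is a normal operator of
order $K$ on $\ce[w]$ that is natural to the hypersurface. For a conformally
compact metric $g^o=\si^{-2}\bg$ and a function $u$ with $r^wu$ smooth, put
$\mathcal B(g^o,u)=B(\si^wu)$. This has weight $-n$, so it can be integrated
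over $\Sigma$. It is equivariant under diffeomorphisms. As $B$ does not depend
on $\si$, we also have
\begin{equation}\label{weyl}
\mathcal B(e^{2\omega}g^o,e^{w\omega}u)=\mathcal B(g^o,u),
\qquad \mathcal B(g_+,r^n\chi)=\chi ,
\end{equation}
for smooth functions $\omega$ on $M$ and $\chi$ on $\Sigma$.

Let $u\in\cH_1$, which is allowed because $w\geq1$. Let $q$ be a symmetric
tensor with smooth, compactly supported frame components, and let $\mathcal B'$
be the derivative of $\mathcal B$ in the metric at $g_+$. Integration by parts
in $z$ gives
$$
\int_\Sigma\mathcal B'(q,u)=\Res\langle q,T_u\rangle
$$
for a unique symmetric tensor $T_u$ whose frame components are finite sums
$\sum_{j\leq n}r^jT^{(j)}(z)$. Equivariance implies that
\begin{equation}\label{defect}
\cL_\xi T_u-T_{\xi u}=O(r^{n+1}),\qquad\xi\in\fg .
\end{equation}

We claim that the left-hand side of \eqref{defect} is zero. This is clear for
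the translations and the dilation, which preserve the form of $T_u$. The
translations act nilpotently on $\cH_1$, so the components of $T_u$ are
polynomial in $z$. The dilation has eigenvalues $-1,0,1$ on $\cH_1$, so these
components have total degree at most $1$ in $(r,z)$. For any $\xi$, the
left-hand side of \eqref{defect} is therefore polynomial in $z$ and of total
degree at most $2$. It contains no power of $r$ above $r^2$, and the claim
follows.

So $u\mapsto T_u$ is a $\fg$-equivariant map into tensor fields on the interior.
Under the isotropy algebra of a point $p$ we have
$\cH_1\cong\mathbb R\oplus T_pM$, where the first component is $u(p)$. The
module $T_pM$ does not occur in $S^2T_p^*M$. Hence
$$T_u=a\,u\,g_+$$
for a constant $a$.

Now take $u=1/r$, and let $\chi$ be compactly supported on $\Sigma$ with
$\int\chi\,dz=1$. First let $V=r^{n+2}\chi\,\partial_r$. Its flow fixes $\Sigma$
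pointwise, and $Vu=-r^n\chi$ and $\dv V=r^{n+1}\chi$. Diffeomorphism invariance
and \eqref{weyl} give
$$
2a=\Res\langle\cL_Vg_+,T_u\rangle=-\int_\Sigma\mathcal B(g_+,Vu)=1 .
$$
Next let $\omega=r^{n+1}\chi$. Differentiating the first identity in
\eqref{weyl} gives
$$
2ad=\Res\langle2\omega g_+,T_u\rangle=-w\int_\Sigma\mathcal B(g_+,\omega u)=-w .
$$
Together these force $w=-d$, which contradicts $w\geq1$. This completes the
proof of Theorem~\ref{hyper}. \qed

\end{document}
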